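# The fields of values that suffice in Brauer's height zero theorem for principal blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every prime $p$ we determine all fields $F\subseteq\mathbb C$ with the following property: every finite group with non-abelian Sylow $p$-subgroups has an $F$-valued irreducible character of positive height in its principal $p$-block. Equivalently, we find all groups of Galois automorphisms for which the Galois version of Brauer's height zero conjecture for principal blocks is true.

## 1. Introduction

Fix a prime $p$. Let $B_0(G)$ be the principal $p$-block of a finite group $G$, regarded as a set of irreducible characters. Say that a field $F\subseteq\mathbb C$ **suffices** if the following holds for every finite group $G$:

> The Sylow $p$-subgroups of $G$ are abelian if and only if every $F$-valued $\chi\in B_0(G)$ has degree prime to $p$.

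The "only if" part holds for every $F$, by Kessar and Malle [KM].

**Previous results.** Malle and Navarro proved that $\mathbb C$ suffices [MN1]. For $p=2$ they proved that the fixed field of one particular Galois involution suffices [MN2].

Let $\mathcal J$ be the group of automorphisms of $\mathbb Q^{\rm ab}$ of order dividing $p$ that fix all $p$-power roots of unity. Malle, Moretó, Rizo and Schaeffer Fry [MMRS] conjectured that the fixed field of $\mathcal J$ suffices. They proved this for $p=2$, and for odd $p$ when certain composition factors are excluded. Moretó, Rizo and Souza [MRS] then proved the conjecture in full. To our knowledge theirs is the strongest result so far.

**The new result.** Let $\zeta_n$ be a primitive $n$th root of unity, and put $K=\bigcup_n\mathbb Q(\zeta_{p^n})$. For $a\ge1$, let $\Pi_a$ be the set of prime divisors of
$$\Phi_{p^a}(p)=\frac{p^{p^a}-1}{p^{p^{a-1}}-1}.$$
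These are the primes $r$ modulo which $p$ has order $p^a$. In particular $r\equiv1\pmod{p^a}$. For such $r$, let $E_r$ be the subfield of $\mathbb Q(\zeta_r)$ with $[\mathbb Q(\zeta_r):E_r]=p$.

**Theorem A.** *A field $F\subseteq\mathbb C$ suffices if and only if all of the following hold:*

1. *$K\subseteq F$;*
2. *for every $a\ge1$ there is some $r\in\Pi_a$ with $E_r\subseteq F$;*
3. *if $p=3$, then $\sqrt5\in F$.*

For example, when $p=2$ the minimal fields that suffice are obtained from $K$ by adjoining $\cos(2\pi/r)$ for one prime factor $r$ of each Fermat number. Passing to fixed fields gives the Galois form of the theorem.

**Corollary B.** *Let $\mathcal A\le\operatorname{Gal}(\mathbb Q^{\rm ab}/\mathbb Q)$. The height zero theorem for principal blocks holds for the $\mathcal A$-invariant characters if and only if $\mathcal A$ fixes $K$ pointwise, fixes $\sqrt5$ when $p=3$, and for each $a$ induces a group of order dividing $p$ on $\mathbb Q(\zeta_r)$ for some $r\in\Pi_a$.*

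The group $\mathcal J$ satisfies these conditions, so the main theorems of [MMRS] and [MRS] are special cases. Every maximal such group contains $\mathcal J$ with infinite index. The fixed field of $\mathcal J$ is ramified at every prime, whereas a minimal field in Theorem A is ramified at no more than $2+\log_p x$ primes up to $x$.

It was suggested in [MMRS] that $\mathcal J$ might be replaced by all automorphisms of $p$-power order that fix $K$. Taking $a=2$ in Corollary B shows that **this is false for every $p$**. For $p=2$ the group $2^4{:}D_{10}$ is a counterexample.

Choosing the primes $r$ not to divide $|G|$, and noting that $E_3=\mathbb Q$ when $p=2$, we also obtain the following.

**Corollary C.** *Suppose that, whenever $p^a>2$, some prime in $\Pi_a$ does not divide $|G|$. If $p=3$, suppose also that $5\nmid|G|$. If $G$ has non-abelian Sylow $p$-subgroups, then $B_0(G)$ contains a character of degree divisible by $p$ with values in $\mathbb Q(\zeta_{|G|_p})$.*

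**Method.** The proofs in [MMRS] and [MRS] use that $\mathcal J$ is a $p$-group, in particular to reduce to $G=\mathbf O^{p'}(G)$ by counting fixed points. That reduction is unavailable here, so we construct the characters directly. The use of the orbit theorems of [GLPST] follows [MMR] and [MRS]. The proof depends on the classification of finite simple groups. For sporadic groups it uses the Atlas and computations reported in the cited papers.

## 2. The conditions are necessary

If $G=N\rtimes H$ with $N$ abelian, the irreducible characters of $G$ are the characters $(\hat\lambda\mu)^G$. Here $\lambda\in\operatorname{Irr}(N)$, $\hat\lambda$ is its extension to $NH_\lambda$ that is trivial on $H_\lambda$, and $\mu\in\operatorname{Irr}(H_\lambda)$. All three groups below have non-abelian Sylow $p$-subgroups.

**Condition 1.** For $n\ge2$ let $G=\langle x,y\mid x^{p^{n+1}}=y^p=1,\ x^y=x^{1+p^n}\rangle$. Its centre is cyclic of order $p^n$, and its non-linear irreducible characters are faithful. So the field of values of each of them contains $\zeta_{p^n}$.

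**Condition 2.** Put $q=p^{p^{a-1}}$ and $V=\mathbb F_{q^p}$. Then $V^\times=C\times\mathbb F_q^\times$, where $|C|=\Phi_{p^a}(p)$. Let $x$ be the map $v\mapsto v^q$, let $H=C\rtimes\langle x\rangle$, and form $G=N\rtimes H$ with $\operatorname{Irr}(N)\cong V$.

Every non-zero vector has a stabiliser of order $p$. So the characters of $G$ of degree divisible by $p$ are the characters $\nu^H$ with $1\neq\nu\in\operatorname{Irr}(C)$. Let $r$ be a prime dividing the order of $\nu$, so that $r\in\Pi_a$. A Galois automorphism fixing $\nu^H$ sends $\nu$ to some $\nu^{q^i}$, and therefore fixes $E_r$. Thus $E_r\subseteq\mathbb Q(\nu^H)$.

**Condition 3.** The group $H=\mathrm{PSL}_2(11)$ acts 2-transitively on the coordinates of $\mathbb F_3^{11}$ and preserves the ternary Golay code $\mathcal C$. Form $G=N\rtimes H$ with $\operatorname{Irr}(N)\cong\mathbb F_3^{11}/\mathcal C$.

The code is perfect, so the cosets are represented uniquely by $0$, $\pm e_i$, $\pm(e_i+e_j)$ and $e_i-e_j$. Their stabilisers are $H$, $A_5$, $D_{12}$ and $S_3$. Hence the characters of $G$ of degree divisible by $3$ are the characters of $H$ of degree $12$ and the characters of degree $33$ arising from $A_5$.

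An element of order $5$ in $H$ fixes exactly one coordinate. It follows that all these characters take irrational values in $\mathbb Q(\sqrt5)$ on it. ∎

**From now on $F$ satisfies conditions 1–3.** Since $\Phi_4(2)=5$ and $\Phi_3(3)=13$, we have $\sqrt5\in F$ if $p=2$, and $\sqrt{13}\in F$ if $p=3$.

## 3. Extensions in principal blocks

Write $[\alpha,\beta]^0=|G|^{-1}\sum\alpha(x)\overline{\beta(x)}$, the sum being over the $p$-regular $x\in G$. We use the following standard facts [N1, Chapters 3, 6 and 9].

**(B1)** If $\chi,\psi\in\operatorname{Irr}(G)$ lie in different blocks, then $[\chi,\psi]^0=0$. The converse holds if $p\nmid\psi(1)$. In particular, if $\psi\in B_0(H)$ and $\psi^G$ is irreducible, then $\psi^G\in B_0(G)$.

**(B2)** Let $Q\le N\trianglelefteq G$, where $Q$ and $N\mathbf C_G(Q)/N$ are $p$-groups. Then $B_0(G)$ is the only block covering $B_0(N)$.

**(B3)** We have $B_0(G/N)\subseteq B_0(G)$, with equality if $N$ is a $p'$-group. If $N$ is a central $p$-subgroup, then $B_0(G/N)=B_0(G)\cap\operatorname{Irr}(G/N)$.

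Let $N\trianglelefteq G$. Call a character $\chi$ of $G$ **principal over $N$** if $\chi_N$ is irreducible and $\chi_J\in B_0(J)$ whenever $N\le J\le G$. Let $\mathfrak p$ be a maximal ideal of the algebraic integers containing $p$.

**Lemma 3.1.** *Suppose that $\chi_N$ is irreducible.*

*(a) To see that $\chi$ is principal over $N$, it is enough to consider subgroups $J$ with $J/N$ cyclic. The property is also equivalent to*
$$|x^N|\,\chi(x)/\chi(1)\equiv|x^N|\pmod{\mathfrak p}\quad\text{for all }x\in G.\tag{$*$}$$

*(b) The property is preserved by outer tensor products. It is also preserved by pulling back along a homomorphism $G_1\to G$ that maps a normal subgroup of $G_1$ isomorphically onto $N$.*

*(c) Let $\chi_N\in B_0(N)$. Suppose that $p=2$ and $\chi$ is $K$-valued, or that $|G:N|$ is odd and $\chi$ is rational. Then $\chi$ is principal over $N$.*

*Proof.* The set $x^N$ is a conjugacy class of $N\langle x\rangle$, so the condition for cyclic $J/N$ implies $(*)$. If $x\in J\ge N$, then $|x^J|$ is a multiple of $|x^N|$, so $(*)$ implies that $\chi_J\in B_0(J)$. This proves (a), and (b) follows from $(*)$.

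For (c) we may assume that $G/N$ is cyclic. The characters $\beta\in\operatorname{Irr}(G/N)$ with $\chi\beta\in B_0(G)$ form a coset of the subgroup $\mathcal B=\operatorname{Irr}(G/N)\cap B_0(G)$, and $\mathcal B$ has odd index. Let $\sigma$ fix the 2-power roots of unity and invert those of odd order. Then $\sigma$ fixes $\chi$, so it fixes this coset. It also inverts $\operatorname{Irr}(G/N)/\mathcal B$. Hence the coset is $\mathcal B$. ∎

**Lemma 3.2.** *Let $N=N_1\times\dots\times N_t\trianglelefteq G$, with the factors permuted by $G$, and put $G_0=\bigcap_i\mathbf N_G(N_i)$. Let $\Theta=\theta_1\times\dots\times\theta_t\in\operatorname{Irr}(N)$ be $G$-invariant. Suppose that each $\theta_i$ extends to an $F$-valued character $\hat\theta_i$ of $\mathbf N_G(N_i)/\prod_{j\ne i}N_j$ that is principal over $N_i$. Then $\Theta$ has an $F$-valued extension to $G$ whose restriction to $G_0$ lies in $B_0(G_0)$.*

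*Proof.* For one $i$ in each orbit, tensor-induce $\hat\theta_i$ from $\mathbf N_G(N_i)$ to $G$, and multiply the results. This character extends $\Theta$, and its values are products of values of the $\hat\theta_i$. On $G_0$ it is a product of conjugates of the $\hat\theta_i$, one for each factor of $N$. Apply Lemma 3.1(b). ∎

## 4. Canonical extensions for groups of Lie type

Let $\mathbf G$ be a simple algebraic group of adjoint type in characteristic $\ell$. For one application we also allow $\mathbf G=\mathrm{GL}_3$. Let $\mathrm{Fr}$ be a Steinberg endomorphism, put $G=\mathbf G^{\rm Fr}$ and $S=\mathbf O^{\ell'}(G)$, and assume that $S$ is quasisimple.

Let $D$ be the standard group of graph and field automorphisms, and put $\hat G=G\rtimes D$. In the adjoint case $\hat G=\operatorname{Aut}(S)$ [GLS, Theorem 2.5.12]. Let $G^*$ be the dual group. We write $q=\ell^f$ for the usual field parameter, taken to be an integer for Suzuki and Ree groups.

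The classes of semisimple elements $s\in G^*$ label the regular characters $\rho_s$ of $G$ and their Alvis–Curtis duals, the semisimple characters $\chi_s$. The following facts are standard; see [Ca, Chapter 8] and [GM].

* We have $\chi_s(1)=|G^*:\mathbf C_{G^*}(s)|_{\ell'}$ and $\rho_s(1)=\chi_s(1)|\mathbf C_{G^*}(s)|_\ell$. The character $\rho_1$ is the Steinberg character.
* The Gelfand–Graev character is $\sum_{(s)}\rho_s$. A Deligne–Lusztig character $R_{\mathbf T}(\vartheta)$ belonging to $s$ contains $\rho_s$ with multiplicity $\pm1$, and contains no other regular character.
* Galois automorphisms act on the labels by $s\mapsto s^k$. The characters of $G/S$ act by $s\mapsto sz$, with $z\in\mathbf Z(G^*)$. An element $d\in D$ acts through a corresponding graph-field automorphism $s\mapsto s^d$ of $G^*$.

Let $I_s$ be the common inertia group of $\rho_s$ and $\chi_s$ in $\hat G$. These characters restrict irreducibly to $S$ if $s$ is not conjugate to $sz$ for any $1\ne z\in\mathbf Z(G^*)$.

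Call $s$ **separated** if no $s^d$ is conjugate to such an $sz$. In that case $I_s$ is also the inertia group of the restrictions to $S$. Elements of order prime to $|\mathbf Z(G^*)|$ are separated.

The next proposition is a variant of results of Hiss [Hi], Ruhstorfer [Ru], and Ruhstorfer and Schaeffer Fry [RS]. We prove the form that we need.

**Proposition 4.1.** *There are extensions $\hat\rho_s$ and $\hat\chi_s$ of $\rho_s$ and $\chi_s$ to $I_s$ with the following properties.*

*(a) The maps $\rho_s\mapsto\hat\rho_s$ and $\chi_s\mapsto\hat\chi_s$ commute with $D$ and with all Galois automorphisms. In particular, they preserve fields of values.*

*(b) Let $p\ne\ell$ and let $s$ be a $p$-element. If $S\le J\le I_s$ and both extensions restrict irreducibly to $J$, then $(\hat\chi_s)_J\in B_0(J)$.*

*Proof.* We first extend duality to groups $J$ with $S\le J\le\hat G$. For a simplex $\tau$ of the Tits building, possibly empty, let $U_\tau$ be the unipotent radical of its stabiliser in $G$. Let $\varepsilon_\tau$ be the sign character of $J_\tau$ on the vertices of $\tau$.

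If $M$ is a $\mathbb CJ$-module with character $\psi$, the oriented chains with coefficients in the spaces $M^{U_\tau}$ form a complex of $\mathbb CJ$-modules. Its Euler characteristic is
$$\mathcal D\psi=\sum_{\tau\bmod J}(-1)^{|\tau|}\,(\varepsilon_\tau\psi_\tau)^J,$$
where $\psi_\tau$ is the character of $J_\tau$ on $M^{U_\tau}$. The operator $\mathcal D$ commutes with restriction, conjugation and Galois automorphisms.

For an irreducible $G$-module, the homology lies in a single degree and affords the Alvis–Curtis dual ([DL]; see [CE, Chapter 4] for general split BN-pairs). So, up to sign, $\mathcal D$ takes an extension of an irreducible character of $G$ to an extension of its dual.

(a) Let $U$ be the standard Sylow $\ell$-subgroup of $G$. For $u\in U$, add the traces to $\mathbb F_\ell$ of its simple root coordinates, taking one from each Fr-orbit. Composing with a non-trivial character of $\mathbb F_\ell$ gives a $D$-invariant regular linear character $\xi$ of $U$. Extend it to a character $\hat\xi$ of $UD$ that is rational on $D$, and put $\hat\Gamma=\hat\xi^{\hat G}$. This extends the Gelfand–Graev character.

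For $k\in\mathbb F_\ell^\times$ there is an element $t_k\in\mathbf C_G(D)$ of the standard torus on which every simple root takes the value $k$. In $\mathrm{GL}_3$ it is $\operatorname{diag}(k,1,k^{-1})$. Every Galois conjugate of $\hat\xi$ is a conjugate of $\hat\xi$ by some $t_k$. Hence $\hat\Gamma$ is rational.

Let $\hat\rho_s$ be the character of $I_s$ on the $\rho_s$-homogeneous component of $\hat\Gamma$, and put $\hat\chi_s=\pm\mathcal D\hat\rho_s$. Then (a) holds. Both $\hat\rho_1$ and $\pm\mathcal D1_{\hat G}$ are rational extensions of $\rho_1$. After multiplying $\hat\xi$ by a rational linear character of $D$, we may assume that they are equal.

(b) Realise $\hat\Gamma$ on the induced lattice $\Lambda$ over a large enough $p$-adic valuation ring. As a $G$-lattice, $\Lambda$ is projective and multiplicity-free, so its indecomposable summands are uniquely determined.

Let $\Psi$ be the character of the summand $\Lambda_1$ that contains $\rho_s$, and let $R_{\mathbf T}(\vartheta)$ belong to $s$. Since $\vartheta$ has $p$-power order, $R_{\mathbf T}(\vartheta)$ and $R_{\mathbf T}(1)$ agree on $p$-regular elements. Thus
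$$[\Psi,R_{\mathbf T}(1)]=[\Psi,R_{\mathbf T}(\vartheta)]=\pm1.$$
So $\Psi$ contains $\rho_1$, and $\Lambda_1$ is $\hat G$-stable.

The unique simple quotient of the $G$-lattice $\Lambda_1$ is therefore a $\hat G$-module. As an $I_s$-module, it is a quotient of the projections of $\Lambda_1$ to both the $\rho_s$-component and the $\rho_1$-component. Hence $(\hat\rho_s)_J$ and $(\hat\rho_1)_J$ have a common Brauer constituent. As $p\nmid\rho_1(1)$, (B1) gives $[\hat\rho_s,\hat\rho_1]^0_J\ne0$.

Since $U_\tau$ is a normal $p'$-subgroup of $J_\tau$, we have $[\psi_\tau,\varepsilon_\tau]^0=[\psi_{J_\tau},\varepsilon_\tau]^0$. Frobenius reciprocity now gives $[\mathcal D\psi,1]^0_J=[\psi,\mathcal D1]^0_J$. So $[\hat\chi_s,1]^0_J=\pm[\hat\rho_s,\hat\rho_1]^0_J\ne0$, and (B1) applies. ∎

Suppose now that $\mathbf G$ is adjoint of rank at least 2, and that $G$ is not a Suzuki or Ree group. Let $\alpha$ be a long root of the simply connected group $\mathbf G^*$. If $\eta\in\overline{\mathbb F}_\ell^\times$ satisfies $\eta^q=\eta^{\pm1}$, the class of $\alpha^\vee(\eta)$ meets $G^*$ in a single class. Let $s_\eta$ be a representative. It is conjugate to its inverse.

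**Lemma 4.2.** *Assume that $o(\eta)\notin\{1,3\}$ in type $A_2$, and that $o(\eta)\ge3$ in the other types. Then $s_\eta$ is non-central and separated.*

*Proof.* Non-centrality is clear. Let $1\ne z\in\mathbf Z(G^*)$. Then $z$ acts as a scalar $c\ne1$ on one of the minuscule modules in the table. On that module $s_\eta$ has eigenvalues $1,\eta,\eta^{-1}$, with multiplicities $m_0,m_1,m_1$.

| Type | $A_{n-1}$ | $C_n$ | $B_n$ (spin) | $D_n$ (half-spin) | $E_6$ | $E_7$ |
|---|---|---|---|---|---|---|
| $m_0$ | $n-2$ | $2n-2$ | $2^{n-1}$ | $2^{n-2}$ | 15 | 32 |
| $m_1$ | 1 | 1 | $2^{n-2}$ | $2^{n-3}$ | 6 | 12 |

Each $s_\eta^d$ is conjugate to some $s_{\eta'}$ with $o(\eta')=o(\eta)$. Outside type $A_2$, its unique most frequent eigenvalue is $1$, while that of $s_\eta z$ is $c$. In type $A_2$ it has the eigenvalue $1$, while $s_\eta z$ does not. ∎

## 5. Almost simple and quasisimple groups

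Let $S$ be a non-abelian simple group of order divisible by $p$. Call $1\ne\theta\in\operatorname{Irr}(S)$ **good** if it extends to an $F$-valued character of $\operatorname{Aut}(S)_\theta$ that is principal over $S$.

Let $\theta$ be good and $S\le A\le\operatorname{Aut}(S)$. Restricting the extension to $A_\theta$ and inducing to $A$ gives an $F$-valued character in $B_0(A)$ of degree $|A:A_\theta|\,\theta(1)$.

**Theorem 5.1.** *Let $S\le A\le\operatorname{Aut}(S)$, where $A$ has non-abelian Sylow $p$-subgroups. Then there is an $F$-valued $\chi\in B_0(A)$ with $p\mid\chi(1)$ and $S\not\le\ker\chi$.*

*Proof.* It is enough to find a good $\theta$ such that $p$ divides $|A:A_\theta|\,\theta(1)$. In some cases we construct $\chi$ directly. We regard $A_5$ and $A_6$ as groups of Lie type, and the Tits group as sporadic.

### Case 1: $S=A_n$ with $n\ge7$

Here $w=\lfloor n/p\rfloor\ge\max(p,3)$. The characters in $B_0(S_n)$ are labelled by their $p$-quotients $(\lambda_1,\dots,\lambda_p)$, of total size $w$. Conjugating a partition reverses this tuple and conjugates its entries. By the hook formula, the degree has the same $p$-part as
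$$\binom{w}{|\lambda_1|,\dots,|\lambda_p|}\prod_i\chi^{\lambda_i}(1).$$

If $w=p=3$, take $((2),(1),\emptyset)$. Otherwise take $(\lambda,\emptyset,\dots,\emptyset)$ with $p\mid\chi^\lambda(1)$. Such a $\lambda$ exists by the Itô–Michler theorem for $S_w$. The resulting partition is not self-conjugate, so the restriction to $A_n$ is good.

### Case 2: $S$ sporadic

If $A=S$ or $p=2$, the proof of [MMRS, Proposition 2.17] provides a rational character in $B_0(A)$ of degree divisible by $p$. Otherwise $A=S.2$ and $p$ is odd. The table lists all pairs $(S,p)$ that occur, with the degree of a rational irreducible character $\chi$ of $S.2$ in the Atlas [At]. The starred characters split on $S$.

| $S$ | $p$ | $\chi(1)$ | $S$ | $p$ | $\chi(1)$ |
|---|---|---|---|---|---|
| $M_{12}$ | 3 | 66 | $Suz$ | 3 | 780 |
| $J_2$ | 3 | 42\* | $O'N$ | 7 | 175770 |
| $HS$ | 5 | 1540\* | $Fi_{22}$ | 3 | 429 |
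| $J_3$ | 3 | 3876\* | $HN$ | 3 | 9405 |
| $McL$ | 3 | 231 | $HN$ | 5 | 9405 |
| $McL$ | 5 | 1540\* | $Fi_{24}'$ | 3 | 57477 |
| $He$ | 3 | 1275 | $Fi_{24}'$ | 7 | 1337276304 |
| $He$ | 7 | 11900 | ${}^2F_4(2)'$ | 3 | 78 |

Let $\theta$ be a constituent of $\chi_S$, and let $R$ be a defect group of its block. Then $|R|\ge|S|_p/\chi(1)_p$. If the block is not principal, then $R\,\mathbf C_S(R)$ has a non-principal block, so some non-trivial $p$-regular element centralises $R$. The centraliser orders in [At] exclude this, except for $(He,3)$ and the class $2A$.

In that case $\theta(2A)=75$, so the central character of $\theta$ vanishes modulo $3$ on $2A$. The defect class of the block is then $\{1\}$. So $R$ is a Sylow subgroup, and no non-trivial 3-regular element centralises it.

Thus $\theta\in B_0(S)$ in every case. Either $\chi$ or its product with the sign character of $A/S$ lies in $B_0(A)$.

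### Case 3: $S$ of Lie type in characteristic $p$

Use the notation of §4. Every irreducible character of $S$ other than the Steinberg character lies in $B_0(S)$ [CE, Theorem 6.18]. Also $\mathbf C_{\operatorname{Aut}(S)}(U)$ is a $p$-group [GLS, Corollary 3.1.4]. By (B2), every extension of such a character is principal over $S$.

**(3a) The general case.** Exclude for now $\mathrm{PSL}_2(q)$, and for $p=2$ the groups $\mathrm{PSL}_3(q)$, $\mathrm{PSU}_3(q)$ and ${}^2B_2(q)$. Choose $s$ as follows.

* In type $A_2$, take $s=s_{-1}$.
* In ${}^2G_2(q)$, take an involution. Its centraliser is $2\times\mathrm{PSL}_2(q)$.
* In ${}^2F_4(q)$, take an element of order $3$. Its centraliser is $\mathrm{SU}_3(q)$.
* Otherwise take $s=s_\eta$, with $o(\eta)\in\{3,4\}$ prime to $p$. Its centraliser contains root elements, because some root is orthogonal to $\alpha$.

In each case $s$ is non-central and separated, its class is rational, and $p$ divides $|\mathbf C_{G^*}(s)|$. By Proposition 4.1(a), $(\rho_s)_S$ is good, and its degree is divisible by $p$.

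**(3b) $S=\mathrm{PSL}_3(q)$ and $p=2$.** The group $\operatorname{Aut}(S)$ acts on the incidence graph of the projective plane. The $\sqrt q$-eigenspace of the adjacency matrix affords an extension of the irreducible character of $S$ of degree $q(q+1)$. Its values lie in $\mathbb Q(\sqrt2)\subseteq K$.

**(3c) $S=\mathrm{PSU}_3(q)$ or ${}^2B_2(q)$, and $p=2$.** Put $m=q$ or $m=\sqrt{q/2}$ respectively. Let $\theta$ be a cuspidal unipotent character. It has degree $m(q-1)$ and values in $\mathbb Q(i)$. It has an extension $\hat\theta$ to $I=\operatorname{Aut}(S)_\theta$ [Ma, Theorem 2.4].

The irreducible characters of $U$ that are non-trivial on $\mathbf Z(U)$ have degree $m$. Also $\mathbf N_S(U)$ is transitive on the $q-1$ non-trivial characters of $\mathbf Z(U)$. So $\theta_U$ is the sum of $q-1$ distinct conjugates of some $\nu\in\operatorname{Irr}(U)$. Put $Y=\mathbf N_I(U)_\nu$, so that $I=SY$. The $\nu$-component of $\hat\theta$ affords an extension $\hat\nu$ of $\nu$ to $Y$.

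The restriction of $\hat\nu$ to $Y\cap S$ is $K$-valued, so the odd part of $\det\hat\nu$ is a character of $Y/(Y\cap S)\cong I/S$. Since $m$ is a power of $2$, we can choose $\hat\theta$ so that $\det\hat\nu$ has 2-power order.

Let $\sigma$ be a Galois automorphism fixing $K$, and write $\hat\theta^\sigma=\hat\theta\beta$ with $\beta$ a linear character of $I/S$. Then $\hat\nu^\sigma=\hat\nu\beta$. Restriction to a Sylow 2-subgroup of $Y$ shows that $\beta$ has odd order. Taking determinants gives $\beta^m=1$. So $\beta=1$, and $\theta$ is good.

**(3d) $S=\mathrm{PSL}_2(p^f)$.** Here $S$ has abelian Sylow $p$-subgroups, so $AG$ contains the field automorphism $\phi$ of order $p$. It acts on labels by $s\mapsto s^k$, where $k=p^{f/p}$. Let $p^a$ be the $p$-part of $f$. Choose $r$ with $E_r\subseteq F$, taking $r\in\Pi_a$ if $p$ is odd and $r\in\Pi_{a+1}$ if $p=2$.

There is an element $s\in G^*=\mathrm{SL}_2(q)$ of order $r$, and it is separated. Modulo $r$, the integer $k$ has order $p$ if $p$ is odd, and order $4$ if $p=2$. So $\phi\notin I_s$. Hence
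$$\chi=\big((\hat\rho_s)_{A\cap I_s}\big)^A\in B_0(A)$$
has degree divisible by $p$ and values in $\mathbb Q(\zeta_r)$.

If $p=2$, then $\chi$ is real. If $p$ is odd, the automorphism $\zeta_r\mapsto\zeta_r^k$ acts on $\hat\rho_s$ as $\phi$ does, so it fixes $\chi$. In both cases $\chi$ is $E_r$-valued.

### Case 4: $S$ of Lie type in characteristic $\ell\neq p$

By Proposition 4.1, $(\chi_s)_S$ is good for every non-central separated $p$-element $s\in G^*$.

**(4a) $p\nmid|\mathbf Z(G^*)|$, and $S$ has non-abelian Sylow $p$-subgroups.** The simple group $G^*/\mathbf Z(G^*)$ also has non-abelian Sylow $p$-subgroups. Indeed, it is isomorphic to $S$ unless the types $B_n$ and $C_n$ are interchanged, and then $p$ is odd and the Sylow $p$-subgroups are isomorphic.

By [NST], a simple group with non-abelian Sylow $p$-subgroups has a $p$-element $s$ of class size divisible by $p$, except possibly for $Ru$, $J_4$ and ${}^2F_4(q)'$ with $p=3$, and $Th$ with $p=5$. For such $s$, the degree $\chi_s(1)$ is divisible by $p$.

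This leaves $S={}^2F_4(q)$ with $q>2$ and $p=3$. The parabolic subgroup with Levi factor ${}^2B_2(q)\times C_{q-1}$ is a $3'$-group, so its permutation character is projective. This character has five constituents, of distinct degrees [Ca, §13.9]. Two have degree divisible by $(q+1)(q^3+1)$ and so have defect zero. The remaining three include $1_S$ and a character $\theta$ of degree $q(q^2-q+1)(q^4-q^2+1)$, which is divisible by $3$.

Block components of projective characters are projective, and neither $1_S$ nor $\theta$ has defect zero. So they lie in the same block. The permutation action extends to $\operatorname{Aut}(S)$, which gives a rational extension of $\theta$. Since $|\operatorname{Out}(S)|$ is odd, $\theta$ is good by Lemma 3.1(c).

**(4b) $p\nmid|\mathbf Z(G^*)|$, and $S$ has abelian Sylow $p$-subgroups.** Then $p$ divides $|AG:G|$. If $p=2$, Walter's classification gives $S={}^2G_2(q)$, whose outer automorphism group has odd order. So $p$ is odd. If $p=3$, then $S$ is not of type $D_4$ or ${}^3D_4$.

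Hence $D$ has a unique subgroup of order $p$, and it lies in $AG$. It is induced by a Steinberg endomorphism $\mathrm{Fr}_0$ with $\mathrm{Fr}_0^p=\mathrm{Fr}$. Let $G_0^*\le G^*$ be the corresponding subgroup of fixed points. Its parameter $q_0$ satisfies $q_0^p=q$.

Let $e$ be the order of $q$ modulo $p$, which is also the order of $q_0$. The Sylow $p$-subgroups of $G^*$ and $G_0^*$ are abelian, so they have exponents $(q^e-1)_p$ and $(q_0^e-1)_p$ ([GLS, Theorem 4.10.2]; see also [EM]). The first exponent is $p$ times the second.

Take $s\in G^*$ of maximal $p$-power order. Its class in $\mathbf G^*$ does not meet $G_0^*$, so by Lang's theorem it is not $\mathrm{Fr}_0$-stable. The good character $(\chi_s)_S$ therefore has an $A$-orbit of length divisible by $p$.

**(4c) $p$ is odd and divides $|\mathbf Z(G^*)|$.** Then $S=\mathrm{PSL}^\epsilon_n(q)$ with $p\mid(n,q-\epsilon)$, or $S=E_6^\epsilon(q)$ with $p=3$ dividing $q-\epsilon$. Here $\epsilon=-1$ denotes the twisted group. Take $s=s_\eta$ with $o(\eta)=(q-\epsilon)_p$.

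In the first case $\chi_s(1)=(q^n-\epsilon^n)(q^{n-1}-\epsilon^{n-1})/(q-\epsilon)^2$. In the second, the centraliser of $s$ is a Levi subgroup of type $A_5$, so $q^6+\epsilon q^3+1$ divides $\chi_s(1)$. Either way $p\mid\chi_s(1)$.

Lemma 4.2 finishes this case unless $n=3=(q-\epsilon)_3$. In that situation $S$ has abelian Sylow 3-subgroups and $3\nmid|D|$, so $G\le A$. The class of $s$ is $D$-stable, and $\chi=(\hat\chi_s)_A$ works by Proposition 4.1.

**(4d) $p=2$ divides $|\mathbf Z(G^*)|$.** In rank at least 2, take $s=s_\eta$ with $o(\eta)=4$. It is separated. Being real of order $4$, it has even class size.

Now let $S=\mathrm{PSL}_2(q)$. If $G\le A$, take $s$ of order $4$ and $\chi=(\hat\chi_s)_A$, of degree $q\pm1$. Otherwise $A/S$ is cyclic of order dividing $f$. If $q\equiv\pm3\pmod8$, then $f$ is odd and $A$ has abelian Sylow 2-subgroups. So $q\equiv\pm1\pmod8$.

Take $s$ of order $8$. Then $\theta=(\chi_s)_S$ is irreducible, has even degree and lies in $B_0(S)$. If $\ell\equiv\pm1\pmod8$, then $s$ is separated and we are done.

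So let $\ell\equiv\pm3\pmod8$. Then $f$ is even and $q\equiv1\pmod8$. The character $\chi_s=\rho_s$ is induced from a linear character of order $8$ of a Borel subgroup, so it is afforded by a representation $\mathcal X$ over $K$.

The standard generator $\phi$ of $D$ sends $\chi_s$ to $\delta\chi_s$, where $\delta$ is the sign character of $G/S$. Hence there is a matrix $M$ over $K$ with
$$M^{-1}\mathcal X(g)M=\delta(g)\,\mathcal X(g^\phi)\qquad(g\in G).$$
It acts on the one-dimensional $\xi$-eigenspace of $U$ by a scalar $c$.

As $f$ is even, the elements $t_k$ of §4 lie in $S$, so the matrices $\mathcal X(t_k)$ commute with $M$. Thus $M$ acts by the same scalar on every Galois conjugate of this eigenspace, and so $c\in K$. Rescale $M$ so that $c=1$. The scalar matrix $M^f$ is then the identity.

Now $\phi^jg\mapsto M^j\mathcal X(g)$ is a projective representation of $\operatorname{Aut}(S)$ over $K$. Its factor set has values $\pm1$ and is inflated from $\operatorname{Out}(S)$. On the cyclic group $A/S$, this factor set is the coboundary of a function whose values are 2-power roots of unity. So $\theta$ has a $K$-valued extension to $A$. This extension lies in $B_0(A)$ by Lemma 3.1(c). ∎

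**Proposition 5.2.** *The group $S$ has a good character.*

*Proof.* Let $p$ be odd. By Lyons, Martínez, Navarro and Tiep, and by Ruhstorfer and Schaeffer Fry (see [RS, §2.1]), some $1\ne\theta\in B_0(S)$ extends to a $\mathbb Q(\zeta_p)$-valued character $\hat\theta\in B_0(I)$, where $I=\operatorname{Aut}(S)_\theta$.

Let $Q\in\operatorname{Syl}_p(S)$ and $M=S\,\mathbf C_I(Q)\trianglelefteq I$. By [Gr], an automorphism of $S$ of $p$-power order that centralises $Q$ is inner. So $M/S$ is a $p'$-group. Since $\hat\theta_M\in B_0(M)$, the congruence $(*)$ holds on $M$. For $S\le J\le I$ we therefore have $\hat\theta_{J\cap M}\in B_0(J\cap M)$, and (B2) gives $\hat\theta_J\in B_0(J)$.

Let $p=2$. By Lemma 3.1(c), we need only some $1\ne\theta\in B_0(S)$ with a $K$-valued extension to $\operatorname{Aut}(S)_\theta$. For alternating and sporadic groups, [MMRS, Theorem 2.13] gives one with a rational extension.

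In odd characteristic, take the Steinberg character, with the extension $\hat\rho_1$. It lies in $B_0(S)$ because it is real of odd degree. In characteristic 2, cases (3a)–(3c) give a good character unless $S=\mathrm{PSL}_2(q)$. For that group take $\rho_s$ with $s$ of order $3$. ∎

**Proposition 5.3.** *Let $Q\trianglelefteq Y$, where $Q$ is quasisimple and $Y/Q$ is a $p'$-group. Suppose that $Z=\mathbf Z(Q)$ has order $p$ and is central in $Y$, and that $Q/Z$ has abelian Sylow $p$-subgroups. Let $1\ne\lambda\in\operatorname{Irr}(Z)$. Then $Y$ has a $K$-valued character that lies over $\lambda$ and is principal over $Q$.*

*Proof.* We have $\mathbf C_Y(Q)=Z\times\mathbf O_{p'}(Y)$. Factoring out $\mathbf O_{p'}(Y)$, we may assume that $Y/Q\le\operatorname{Out}(Q)$. The possible groups $Q$ are listed in the proof of [MMRS, Theorem 2.8]. We treat them in turn.

*$Q=\mathrm{SL}_2(q)$ with $q\equiv\pm3\pmod8$, and $p=2$.* The unique class of elements of order $4$ in $\mathrm{PGL}_2(q)$ labels a faithful rational character in $B_0(Q)$, by the same proof. It is $Y$-invariant. Since $|Y:Q|$ is odd, it has a rational extension [N2, Corollary 6.6]. Apply Lemma 3.1(c).

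*$Q=3.A_7$, $3.M_{22}$ or $3.O'N$.* The outer automorphism inverts $Z$, so $Y=Q$. The same proof in [MMRS] gives faithful $\mathbb Q(\zeta_3)$-valued characters in $B_0(Q)$, of degrees $15$, $231$ and $495$. Each such character, or its complex conjugate, lies over $\lambda$.

*$Q=3.A_6$.* Here $|Y:Q|\le2$. There is a unique character of degree $15$ over $\lambda$, and it lies in $B_0(Q)$. If $Y>Q$, its two extensions are distinguished by their determinants, so both are $\mathbb Q(\zeta_3)$-valued. One of them lies in $B_0(Y)$.

*$Q=\mathrm{SL}^\epsilon_3(q)$ with $(q-\epsilon)_3=3$, and $p=3$.* Use §4 with $\mathbf G=\mathrm{GL}_3$. The group $D$ is a Hall $3'$-subgroup of $\operatorname{Out}(Q)=C_3\rtimes D$. By Hall's theorem and the Schur–Zassenhaus theorem, we may identify $Y$ with $Q\rtimes E$ for some $E\le\mathbf C_D(Z)$.

Let $s=\operatorname{diag}(\omega,1,1)$ with $o(\omega)=3$. It is separated, because $1$ is the repeated eigenvalue of every $s^d$. As $(q-\epsilon)_3=3$, the characters $\chi_s$ and $\chi_{s^{-1}}$ lie over the two non-trivial characters of $Z$. They are permuted by $D$, so $E$ fixes both. Apply Proposition 4.1 to the one over $\lambda$. ∎

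## 6. Actions with all orbits of length prime to $p$

Call a group **visible** if it has an $F$-valued irreducible character of degree divisible by $p$. A group with a visible quotient is visible.

**Lemma 6.1.** *Let a finite group $H$ act on a disjoint union of finite sets $V_i$ $(i\in\Omega)$, permuting these sets transitively. Suppose that each $V_i$ has a base point $0$ and at least one other point, and that $H$ permutes the base points. Assume that the group $X$ induced on $\Omega$ has non-trivial abelian Sylow $p$-subgroups, and that all $H$-orbits on $V=\prod V_i$ have length prime to $p$. Then the image of $H_v$ in $X$ is visible for some $v\in V$.*

*Proof.* The group $X$ embeds in the iterated wreath product of its primitive components. So there are a block $\Sigma\subseteq\Omega$ and a partition $\Lambda$ of $\Sigma$ on which $H_\Sigma$ induces a primitive group $Y$ of order divisible by $p$. Put $n=|\Lambda|$.

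Fix $u\in V$ with no zero coordinate. For $\emptyset\ne\Gamma\subseteq\Lambda$, obtain $u_\Gamma$ from $u$ by replacing the coordinates in $\bigcup\Gamma$ with $0$. The stabiliser of $u_\Gamma$ lies in $H_\Sigma$. Its image $J_\Gamma$ in $Y$ has index prime to $p$ and is contained in the setwise stabiliser $Y_\Gamma$. Moreover,
$$\Gamma\subseteq\Delta\ \text{ and }\ Y_\Gamma\le Y_\Delta\quad\Longrightarrow\quad J_\Gamma\le J_\Delta.$$
It suffices to find a visible $J_\Delta$.

All orbits of $Y$ on subsets of $\Lambda$ have length prime to $p$. Such primitive groups are classified in [GLPST, Theorem 2]. Since $Y$ has abelian Sylow $p$-subgroups, there are three possibilities.

*(i) $p=2$, and $Y=S_3$ with $n=3$ or $Y=D_{10}$ with $n=5$.* Each $J_{\{i\}}$ contains the reflection fixing $i$. So $J_\Lambda=Y$, which is visible because $\sqrt5\in F$.

*(ii) $p=3$, $n=8$, and $Y=\mathrm{AGL}_3(2)$ or $\mathrm{A\Gamma L}_1(8)$.* Let $\Delta$ be an affine plane in $\Lambda$. Each 3-subset $\Gamma$ of $\Delta$ spans $\Delta$, so $J_\Gamma\le J_\Delta$. An element of order $3$ in $J_\Gamma$ has only two fixed points, so it permutes $\Gamma$ cyclically. Hence $J_\Delta$ induces $A_4$ or $S_4$ on $\Delta$, and it has a rational irreducible character of degree $3$.

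*(iii) $p$ is odd, $Y\ge A_n$, $n\equiv-1\pmod p$ and $n\ge2p-1$.* If $|\Gamma|=p$, then $J_\Gamma$ contains a Sylow $p$-subgroup of $\operatorname{Sym}(\Gamma)\times\operatorname{Sym}(\Lambda\setminus\Gamma)$. So $J_\Lambda$ contains a $p$-cycle on every $p$-subset, and is therefore primitive. Two such cycles whose supports meet in one point have a 3-cycle as commutator. By Jordan's theorem, $J_\Lambda\ge A_n$.

If $n>2p-1$, use the partition $(n-p+1,1^{p-1})$, of degree $\binom{n-1}{p-1}$. If $n=2p-1$ and $p\ge5$, use the $p$-core $(p+1,2,1^{p-4})$. These partitions are not self-conjugate, and their degrees are divisible by $p$. If $(n,p)=(5,3)$, use a character of degree $3$ of $A_5$ or of degree $6$ of $S_5$. ∎

**Proposition 6.2.** *Let $V$ be a finite $\mathbb F_p$-space. Let $H\le\mathrm{GL}(V)$ be irreducible, with non-trivial abelian Sylow $p$-subgroups and with all orbits of length prime to $p$. Then $H_v$ is visible for some $v\in V$.*

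*Proof.* Choose a decomposition $V=V_1\oplus\dots\oplus V_n$ permuted by $H$, with $n\ge1$ maximal. If $p$ divides the order of the group induced on the summands, apply Lemma 6.1. So assume that every Sylow $p$-subgroup of $H$ stabilises each $V_i$. The stabiliser of $V_1$ induces on it a primitive irreducible group $H_1$, of order divisible by $p$.

Take $v=(0,v_2,\dots,v_n)$ with all $v_i\ne0$. Then $H_v$ stabilises $V_1$; let $J$ be its image in $H_1$. For $w\in V_1$, a Sylow $p$-subgroup of $H$ fixing $v+w$ fixes both $v$ and $w$. Hence
$$J_w\text{ contains a Sylow }p\text{-subgroup of }H_1\text{ for every }w\in V_1.\tag{$\dagger$}$$

In particular, all orbits of $H_1$ have length prime to $p$. We apply the classification of such primitive groups [GLPST, Theorem 1], together with Hering's list of transitive linear groups [Li, Appendix 1]. The groups with non-trivial abelian Sylow $p$-subgroups are as follows.

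1. $H_1\le\mathrm{\Gamma L}_1(p^d)$, with $|V_1|=p^d$.
2. $R=\mathrm{SL}_2(q)\trianglelefteq H_1\le\mathrm{\Gamma L}_2(q)$, with $|V_1|=q^2$.
3. $p=3$, and one of the following holds:
   * $R=\mathrm{SL}_2(5)\trianglelefteq H_1$, with $|V_1|=3^4$;
   * $R=\mathrm{SL}_2(13)=H_1$, with $|V_1|=3^6$;
   * $R\le H_1\le R\times\{\pm1\}$, where $R=\mathrm{PSL}_2(11)$ or $M_{11}$, with $|V_1|=3^5$.
4. $p=3$, $|V_1|=3^4$, and $H_1=2^{1+4}_-.A_5$ or $2^{1+4}_-.S_5$ is transitive on the non-zero vectors.

*Case 1.* Let $\mathbb F=\mathbb F_{p^d}$, $\mathbb F_0=\mathbb F_{p^{d/p}}$ and $J_0=J\cap\mathbb F^\times$. Let $x\in J$ have order $p$. The subgroups of order $p$ in $J$ are the $|J_0:J_0\cap\mathbb F_0^\times|$ conjugates of $\langle x\rangle$. Each fixes at most $|\mathbb F_0^\times|$ non-zero vectors. So $(\dagger)$ gives $J_0\mathbb F_0^\times=\mathbb F^\times$.

Let $p^a$ be the $p$-part of $d$. Choose $r\in\Pi_a$ with $E_r\subseteq F$, and a character $\nu$ of $\mathbb F^\times$ of order $r$. It is trivial on $\mathbb F_0^\times$, so its restriction to $J_0$ still has order $r$. Extend $\nu$ to a character $\hat\nu$ of its stabiliser $T$ in $\mathrm{\Gamma L}_1(p^d)$, trivially on the field automorphisms.

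By Clifford's theorem, $\mu=(\hat\nu_{T\cap J})^J$ is irreducible. We have $\hat\nu^x=\hat\nu^k$, where $k$ has order $p$ modulo $r$. So $p\mid\mu(1)$ and $\mu$ is $E_r$-valued.

*Cases 2 and 3.* By $(\dagger)$, $J$ contains $\mathbf O_p(R_w)$ for all $w$. We claim that this is a Sylow $p$-subgroup of $R$ for a suitable $w$. For $\mathrm{SL}_2(q)$, $\mathrm{SL}_2(5)$ and $\mathrm{SL}_2(13)$, any $w\ne0$ works. For $\mathrm{PSL}_2(11)$, take $R_w\cong S_3$ as in §2. For $M_{11}$, take $w$ in the orbit of length $220$ of $R\times\{\pm1\}$. Then $|R_w|$ is $36$ or $72$, and $R_w$ has a normal Sylow 3-subgroup because distinct Sylow 3-subgroups of $M_{11}$ meet trivially. The claim follows, and it gives $R\le J$.

In Case 2, $J$ is therefore 2-transitive on $q+1$ points, so it has a rational irreducible character of degree $q$. In Case 3, $J$ has a quotient in the following table, which shows that $J$ is visible.

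| Quotient | $A_5$ | $S_5$ | $\mathrm{SL}_2(13)$ | $\mathrm{PSL}_2(11)$ | $M_{11}$ |
|---|---|---|---|---|---|
| Degree | 3 | 6 | 6 | 12 | 45 |
| Field | $\mathbb Q(\sqrt5)$ | $\mathbb Q$ | $\mathbb Q(\sqrt{13})$ | $\mathbb Q(\sqrt5)$ | $\mathbb Q$ |

*Case 4.* Use a vector $0\ne w\in V_1$ in place of $v$. Then $H_w$ maps onto $(H_1)_w$. The group $2^{1+4}_-$ has five orbits of length $16$ on the non-zero vectors. So the image of $(H_1)_w$ in $A_5$ or $S_5$ has index $5$. This image is $A_4$ or $S_4$, and both are visible. ∎

## 7. The conditions are sufficient

**Proposition 7.1.** *Let $Z\le\mathbf Z(T)$ have order $p$, and suppose that $T/Z$ has abelian Sylow $p$-subgroups. Then every $1\ne\lambda\in\operatorname{Irr}(Z)$ lies under an $F$-valued character in $B_0(T)$.*

*Proof.* By induction and (B3), we may assume that every non-trivial normal subgroup of $T$ contains $Z$. Then $\mathbf O_{p'}(T/Z)=1$. Put $L=\mathbf O^{p'}(T)$.

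By the structure theorem for groups with abelian Sylow subgroups [MMR, Theorem 4.1], $L/Z$ is a direct product of an abelian $p$-group and non-abelian simple groups. So $L$ is a central product $XQ_1\cdots Q_t$, where $X=\mathbf O_p(T)$ and the $Q_i$ are the components of $T$. The product of the simple components is normal and does not contain $Z$, so it is trivial. Thus $\mathbf Z(Q_i)=Z$ for all $i$.

Choose $\nu\in\operatorname{Irr}(X)$ over $\lambda$. By the Clifford correspondence and (B1), it suffices to find an $F$-valued character in $B_0(T_\nu)$ over $\nu$. So assume that $\nu$ is $T$-invariant.

The Frattini argument and the Schur–Zassenhaus theorem give $T=LR$ for some $p'$-subgroup $R$. Form
$$\tilde T=(X\times Q_1\times\dots\times Q_t)\rtimes R,$$
which maps onto $T$ by multiplication. Let $\tilde T_0$ and $T_0$ be the kernels of the actions of $\tilde T$ and $T$ on $\{Q_1,\dots,Q_t\}$.

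The character $\nu$ has a unique extension to $X\rtimes R$ whose determinant has $p$-power order [Is, Corollary 8.16]. By uniqueness, this extension is $K$-valued. For any intermediate group $J$, the subgroup $\mathbf O_{p'}(J)$ acts by scalars, and hence trivially. Since $J/\mathbf O_{p'}(J)$ has only one block, the extension is principal over $X$.

For one $Q_i$ in each $R$-orbit, apply Proposition 5.3 to $Q_i\rtimes\mathbf N_R(Q_i)$, and transport the resulting character along the orbit. Lemma 3.2 now gives an $F$-valued $\chi\in\operatorname{Irr}(\tilde T)$ with $\chi_{\tilde T_0}\in B_0(\tilde T_0)$. It extends a character $\nu\times\theta_1\times\dots\times\theta_t$ in which every factor lies over $\lambda$.

The kernel of $\tilde T\to T$ lies in $\tilde T_0$ and has the form $Z_0\times W$. Here $Z_0$ is the kernel of the multiplication map $Z^{t+1}\to Z$, which is central in $\tilde T_0$, and $W$ is a normal $p'$-subgroup. Both lie in $\ker\chi$. So $\chi$ is a character of $T$, and $\chi_{T_0}\in B_0(T_0)$ by (B3).

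Finally, $T_0$ contains a Sylow $p$-subgroup of $T$ together with its centraliser. Hence $\chi\in B_0(T)$ by (B2). ∎

**Proof of Theorem A.** Necessity was proved in §2. For sufficiency, let $G$ be a group of least order such that $P\in\operatorname{Syl}_p(G)$ is non-abelian but every $F$-valued character in $B_0(G)$ has degree prime to $p$.

By (B3), all proper quotients of $G$ have abelian Sylow $p$-subgroups. So $G$ has a unique minimal normal subgroup $N$, and $1\ne P'\le N$. In particular, $p$ divides $|N|$.

*Suppose that $N$ is abelian.* Let $1\ne\lambda\in\operatorname{Irr}(N)$. Proposition 7.1, applied to $G_\lambda/\ker\lambda$, gives an $F$-valued $\psi\in B_0(G_\lambda)$ over $\lambda$. Then $\psi^G\in B_0(G)$, so $p$ divides neither $|G:G_\lambda|$ nor $\psi(1)$. A suitable power of $\det\psi$ is therefore a linear character $\hat\lambda$ of $G_\lambda$ that extends $\lambda$ and has $p$-power order. For $\lambda=1$, put $\hat\lambda=1_G$.

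Let $C=\mathbf C_G(N)$. Some $\lambda$ is non-trivial on $P'$ and so does not extend to $P$. Hence $P\not\le C$. Thus $G/C$, acting on $\operatorname{Irr}(N)$, satisfies the hypotheses of Proposition 6.2.

We obtain some $\lambda$ and an $F$-valued $\mu\in\operatorname{Irr}(G_\lambda/C)$ of degree divisible by $p$. The character $\hat\lambda\mu$ lies over $\hat\lambda_C\in B_0(C)$, so it lies in $B_0(G_\lambda)$ by (B2). Then $(\hat\lambda\mu)^G\in B_0(G)$ is $F$-valued of degree divisible by $p$, a contradiction.

*Suppose that $N=S_1\times\dots\times S_t$ with the $S_i$ non-abelian simple.* Then $\mathbf C_G(N)=1$. Put $G_0=\bigcap_i\mathbf N_G(S_i)$.

Assume first that $p\nmid|G:G_0|$. Then $P$ embeds in $\prod_i\mathbf N_G(S_i)/\mathbf C_G(S_i)$, so $A=\mathbf N_G(S_1)/\mathbf C_G(S_1)$ has non-abelian Sylow $p$-subgroups. Take $\chi$ from Theorem 5.1 and inflate it to $\mathbf N_G(S_1)$. It lies over a character $\theta\times1\times\dots\times1$ with $\theta\ne1$, whose inertia group is contained in $\mathbf N_G(S_1)$. So $\chi^G$ is irreducible and lies in $B_0(G)$, a contradiction.

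Hence $p$ divides $|G:G_0|$. By Proposition 5.2, $S_1$ has a good character. Let $V_1$ consist of its $\operatorname{Aut}(S_1)$-conjugates, together with the trivial character as base point. Define $V_i\subseteq\operatorname{Irr}(S_i)$ by conjugation, and put $V=\prod V_i\subseteq\operatorname{Irr}(N)$.

By Lemma 3.2, each $\Theta\in V$ has an $F$-valued extension $\hat\Theta$ to $G_\Theta$ whose restriction to $G_\Theta\cap G_0$ lies in the principal block. The centraliser of a Sylow $p$-subgroup of $N$ is contained in $G_0$. So (B1), (B2) and Gallagher's theorem give
$$(\hat\Theta\mu)^G\in B_0(G)\qquad\text{for all }\mu\in\operatorname{Irr}\big(G_\Theta/(G_\Theta\cap G_0)\big).$$

Taking $\mu=1$ shows that all $G$-orbits on $V$ have length prime to $p$. Lemma 6.1 then gives some $\Theta$ and an $F$-valued $\mu$ of degree divisible by $p$. This final contradiction completes the proof. ∎
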